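\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddb}{i\partial\bar\partial}
\begin{document}

\begin{center}
{\Large\bf An Elementary Proof of the Bigness Criterion\\[0.5ex] for Differences of Two Nef Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give an elementary proof of Popovici's theorem that the difference of two nef classes with $\{\alpha\}^n>n\,\{\alpha\}^{n-1}.\,\{\beta\}$ contains a K\"ahler current, under his original hypothesis on the manifold. The known argument combines Lamari's duality lemma with the Calabi-Yau theorem or its Hermitian extension. We use neither. The current is a limit of members of an explicit Perron family, and the only regularity estimate needed comes from comparing a plurisubharmonic function on $\C^n$ with the average of two of its translates.}

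\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$. We work under the hypothesis of [Xia15] and [Pop14], which every K\"ahler manifold satisfies:

\vspace{1ex}

$(H)$\hspace{2ex}{\it $X$ carries a Hermitian metric $\omega$ with $\partial\bar\partial\omega^k=0$ for $1\le k\le n-1$.}

\vspace{1ex}

\noindent A real Bott-Chern $(1,1)$-class is {\it nef} if for each $\varepsilon>0$ it has a smooth representative $>-\varepsilon\omega$. A {\it K\"ahler current} is a closed $(1,1)$-current that dominates a positive multiple of $\omega$. Our purpose is to give a new proof of the following result.

\begin{The}[Popovici, {[Pop14]}]\label{The:main}
Assume $(H)$. If $\{\alpha\},\{\beta\}\in H^{1,1}_{BC}(X,\R)$ are nef and
$$\{\alpha\}^n-n\,\{\alpha\}^{n-1}.\,\{\beta\}>0,$$
then there is a K\"ahler current in $\{\alpha-\beta\}$.
\end{The}

This is the qualitative part of [BDPP13, Conjecture 10.1 (ii)]. For $X$ K\"ahler and $\beta=0$ it is due to Demailly and P\u{a}un [DP04]. Chiose [Chi13] found a shorter proof of that case, Xiao [Xia15] extended it to differences with the constant $4n$, and Popovici reached $n$. See [Tos15] for a concise account and [GL21] for weaker hypotheses than $(H)$. In this method, Lamari's duality lemma [Lam99] reduces the problem to an inequality for each Gauduchon metric, and the inequality is proved by solving a Monge-Amp\`ere equation built from that metric. The deduction is short, but it rests on the theorem of Yau [Yau78] or of Tosatti and Weinkove [TW10], with all of its a priori estimates.

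The quantitative part of the conjecture, which we do not treat, was proved for projective $X$ by Witt Nystr\"om [WN19], using envelopes and an ample divisor. Tosatti [Tos26] recently proved it for K\"ahler $X$, again by Yau's theorem and duality. The heat kernel method of [LMMQ26] gives another route, under additional hypotheses on $X$.

The proof below needs no existence theorem for Monge-Amp\`ere equations, no duality and no elliptic theory. Besides Stokes' formula and the first properties of plurisubharmonic (psh) functions, it quotes two textbook facts. One is Rademacher's theorem that Lipschitz maps are differentiable almost everywhere. The other is the usual compactness of quasi-psh functions.

\begin{Lem}\label{Lem:compact}
Let $a$ be a smooth real $(1,1)$-form on $X$. Any sequence of smooth functions $\psi_j$ with $a+\ddb\psi_j\ge0$ and $\max_X\psi_j=0$ has a subsequence converging in $L^1(X)$.
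\end{Lem}

\noindent(In a coordinate ball, a subsequence either converges in $L^1_{loc}$ or tends to $-\infty$ locally uniformly [H\"or83, Theorem 4.1.9]. By connectedness the same case occurs in all balls of a finite cover, and the normalisation excludes the second.)

\vspace{1ex}

The constant $n$ comes from a pointwise remark, used in a similar form in [BDPP13, \S10] and [Tos26]. For $(1,1)$-forms $\theta\ge0$ and $\gamma>0$ at a point,
\begin{equation}\label{eqn:pointwise}
\theta-\gamma\ \mbox{ is not positive definite}\quad\Longrightarrow\quad\theta^n\le n\,\theta^{n-1}\wedge\gamma .
\end{equation}
Indeed, the eigenvalues $0\le\lambda_1\le\dots\le\lambda_n$ of $\theta$ with respect to $\gamma$ then satisfy $\lambda_1\le1$, so $\lambda_1\cdots\lambda_n\le\lambda_2\cdots\lambda_n\le\sum_j\prod_{l\ne j}\lambda_l$.

The idea is easiest to describe when $\alpha$ and $\beta$ are K\"ahler forms. We consider the K\"ahler potentials $v$ of $\alpha$ that satisfy the desired inequality $\alpha+\ddb v>\beta$ {\it on the set where $v\ge0$}. If this family is unbounded above, such sets fill up $X$ in measure and we get $\alpha+\ddb\psi\ge\beta$ in the limit. If it is bounded above, its supremum $u$ cannot satisfy $\alpha+\ddb u>\beta$ anywhere, for we could then push $u$ higher. Integrating (\ref{eqn:pointwise}) contradicts the hypothesis. The only difficulty is that $u$ need not be $C^2$, and this can be dealt with locally.

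The individual devices are classical. Lemma \ref{Lem:bump} is the bump argument of Ishii's version of Perron's method [CIL92, \S4]. (A least-eigenvalue equation on compact Hermitian manifolds is also studied by viscosity methods in [PSY26], for a different purpose.) The closest precedent for Lemma \ref{Lem:local} is the passage from viscosity to pluripotential supersolutions through psh envelopes, due to Guedj, Lu and Zeriahi [GLZ17]. They approximate envelopes by solutions of Monge-Amp\`ere equations. We need only inf-convolution [LL86] and the second-difference argument of Bedford and Taylor [BT76], which Berman [Ber09] applied to envelopes on $\C^n$.

\section{Perron's approach}\label{section:Perron}

For $s,t\in\R$, the integrals $\int_X(\alpha+s\omega)^n$ and $\int_X(\alpha+s\omega)^{n-1}\wedge(\beta+t\omega)$ do not depend on the representatives $\alpha,\beta$ of the two classes. To see this, expand in powers of $\omega$. A change of representative alters the coefficient of $\omega^k$ by a $\partial\bar\partial$-exact form, which contributes nothing by $(H)$ and Stokes' formula. By the numerical hypothesis, we can therefore first fix $\varepsilon>0$ such that
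$$c:=\int_X(\alpha+\varepsilon\omega)^n-n\int_X(\alpha+2\varepsilon\omega)^{n-1}\wedge(\beta+4\varepsilon\omega)>0,$$
and then, by nefness, choose the representatives so that
$$a:=\alpha+\varepsilon\omega>0\qquad\mbox{and}\qquad b:=\beta+2\varepsilon\omega>0 .$$
Write $a_v:=a+\ddb v$. Then
\begin{equation}\label{eqn:mass}
\int_X\Big(a_v^n-n\,(a_v+\varepsilon\omega)^{n-1}\wedge(b+2\varepsilon\omega)\Big)=c>0\qquad\mbox{for all }v\in C^\infty(X,\R).
\end{equation}
We make no further use of $(H)$. The spare multiples of $\omega$ in (\ref{eqn:mass}) will let us freeze coefficients in local charts.

Call a smooth real function $v$ {\it admissible} on a set $K$ if
$$a_v>0\ \mbox{ on }K\qquad\mbox{and}\qquad a_v>b\ \mbox{ on }K\cap\{v\ge0\}.$$
Let $\F$ be the family of functions admissible on $X$. It contains the constant $-1$.

\begin{Lem}\label{Lem:unbounded}
If $\F$ is not uniformly bounded above, then $\{\alpha-\beta\}$ contains a K\"ahler current.
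\end{Lem}

\noindent{\it Proof.} Take $v_j\in\F$ with $0<m_j:=\max_Xv_j\to+\infty$. By Lemma \ref{Lem:compact}, we may assume that $\psi_j:=v_j-m_j$ converges in $L^1$ to some $\psi$. The set $\{v_j<0\}$ has volume at most $\|\psi_j\|_{L^1}/m_j$, which tends to $0$. The inequalities $a_{\psi_j}\ge{\bf 1}_{\{v_j\ge0\}}\,b$ thus give $a_\psi\ge b$ in the limit, that is, $\alpha-\beta+\ddb\psi\ge\varepsilon\omega$. \hfill$\Box$

\vspace{2ex}

To enlarge members of $\F$ we use the regularised maximum (cf.\ [Dem12, I.5.18])
$$M_\eta(s,t):=\tfrac12\big(s+t+\kappa(s-t)\big),$$
where $\eta>0$ and $\kappa$ is a smooth convex function with $\kappa(r)=|r|$ for $|r|\ge\eta$. The function $M_\eta$ is convex, non-decreasing in each variable, and at least $\max(s,t)$. It equals $\max(s,t)$ if $|s-t|\ge\eta$, and is at most $\min(s,t)+\eta$ otherwise.

\begin{Lem}\label{Lem:glue}
Let $v\in\F$ and let $\Omega\subset X$ be open (possibly $\Omega=X$). If $w$ is admissible on $\overline\Omega$ and $w<v$ on $\partial\Omega$, then some $\tilde v\in\F$ satisfies $\tilde v\ge v$ on $X$ and $\tilde v\ge w$ on $\Omega$.
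\end{Lem}

\noindent{\it Proof.} By compactness, there is $\eta>0$ such that $a_v>b$ on $\{v\ge-\eta\}$, $a_w>b$ on $\overline\Omega\cap\{w\ge-\eta\}$, and $w<v-\eta$ on $\partial\Omega$. Put $\tilde v=M_\eta(v,w)$ on $\Omega$ and $\tilde v=v$ elsewhere. This function is smooth, and on $\Omega$
$$a_{\tilde v}\ge\lambda\,a_v+(1-\lambda)\,a_w>0,\qquad\mbox{where }\lambda=\tfrac12\big(1+\kappa'(v-w)\big)\in[0,1].$$
Consider a point of $\Omega$ where $\tilde v\ge0$. If $|v-w|\ge\eta$, the larger of $v,w$ is $\ge0$ and carries all the weight. Otherwise both are $\ge-\eta$. In either case $a_{\tilde v}>b$. \hfill$\Box$

\vspace{2ex}

In view of Lemma \ref{Lem:unbounded}, we {\it suppose from now on that $\F$ is uniformly bounded above} and look for a contradiction. The envelope
$$u:=\sup_{v\in\F}v$$
is then bounded and lower semicontinuous. Applying Lemma \ref{Lem:glue} with $\Omega=X$ successively to the members of a countable $C^0$-dense subset of $\F$, we get a sequence $v_j\in\F$ that increases pointwise to $u$.

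\begin{Lem}\label{Lem:bump}
If $q$ is smooth near $y\in X$ and $a_q>b$ at $y$, then $u-q$ does not have a strict local minimum at $y$.
\end{Lem}

\noindent{\it Proof.} Suppose it does. Choose a small ball $\Omega$ about $y$ such that $a_q>b$ on $\overline\Omega$ and $\min_{\partial\Omega}(u-q)>(u-q)(y)$. After adding a constant to $q$, we have $q<u$ on $\partial\Omega$ and $q(y)>u(y)$. As $\partial\Omega$ is compact, $q<v_j$ on $\partial\Omega$ for some $j$. Since $q$ is admissible on $\overline\Omega$, Lemma \ref{Lem:glue} yields $\tilde v\in\F$ with $\tilde v(y)\ge q(y)>u(y)$, contrary to the definition of $u$. \hfill$\Box$

\section{Estimates for the envelope}\label{section:estimates}

It remains to turn Lemma \ref{Lem:bump} into an integral inequality. We do this in $\C^n$. Let $B_r=\{|z|<r\}$ and let $\gamma>0$ be a $(1,1)$-form with constant coefficients.

Our first lemma is a special case of the monotone convergence theorem of [BT82]. For completeness we include a proof, which tests against psh functions as in [Ceg04].

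\begin{Lem}\label{Lem:BT}
Let $(U_j)$ and $(W_j)$ be uniformly bounded increasing sequences of $C^{1,1}$ psh functions on $B_2$ with the same pointwise limit. Then, for $\chi\in C_c^\infty(B_1,\R)$ and $0\le p\le n$,
$$\int\chi\,\big((\ddb U_j)^p-(\ddb W_j)^p\big)\wedge\gamma^{n-p}\longrightarrow0 .$$
\end{Lem}

\noindent{\it Proof.} Let $C$ bound all $|U_j|$ and $|W_j|$. Replace each function $f$ of the two sequences by $M_1\big(f,(C+1)(|z|^2-2)\big)$. This preserves the hypotheses, changes nothing on $B_1$, and makes all the functions equal for $|z|^2\ge3$. Fix a smooth psh function $\varphi$ on $\C^n$ and put $I(f)=\int_{B_2}\varphi\,(\ddb f)^p\wedge\gamma^{n-p}$. For any two of our functions $f_1,f_2$, Stokes' formula (which extends to $C^{1,1}$ functions by mollification) gives
$$I(f_1)-I(f_2)=\int_{B_2}(f_1-f_2)\,\ddb\varphi\wedge\sum_{r=0}^{p-1}(\ddb f_1)^r\wedge(\ddb f_2)^{p-1-r}\wedge\gamma^{n-p}.$$
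Here $f_1-f_2$ is integrated against a positive measure whose mass $K$ is independent of $f_1,f_2$, again by Stokes. So $I(f_1)-I(f_2)\le K\sup(f_1-f_2)$. In particular $I(U_j)$ and $I(W_j)$ increase to finite limits. By Dini's theorem, $\max(U_j-W_k,0)\to0$ uniformly as $k\to\infty$, whence $I(U_j)\le\lim_kI(W_k)$. By symmetry the two limits agree. To finish, apply this to $\varphi=\chi+A|z|^2$ and to $\varphi=A|z|^2$ with $A$ large, and subtract. \hfill$\Box$

\vspace{2ex}

The main step is the following weak form of (\ref{eqn:pointwise}).

\begin{Lem}\label{Lem:local}
Let $(U_j)$ be a uniformly bounded increasing sequence of smooth psh functions on $B_4$, with limit $U$. Suppose that there is no smooth $q$ such that $U-q$ has a strict local minimum at a point where $\ddb q>\gamma$. Then, for every $\chi\ge0$ in $C_c^\infty(B_1)$,
$$\limsup_{j\to\infty}\int\chi\,\Big((\ddb U_j)^n-n\,(\ddb U_j)^{n-1}\wedge\gamma\Big)\le0 .$$
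\end{Lem}

\noindent{\it Proof.} By Lemma \ref{Lem:BT} and (\ref{eqn:pointwise}), it is enough to construct $C^{1,1}$ psh functions $W_k$ on $\C^n$ that increase to $U$ on $B_2$ and are such that, for large $k$, the set $\{\ddb W_k>\gamma\}\cap B_1$ has measure zero.

\vspace{1ex}

\noindent{\it Construction.} Let $C>0$ bound all $|U_j|$. Replace $U_j$ by $\max\big(U_j,C(2|z|-5)\big)$ and extend it by $C(2|z|-5)$ outside $B_4$. Nothing changes on $B_2$, and each $U_j$ is now psh, at least $-C$, and $L_j$-Lipschitz on $\C^n$ for some $L_j$. The limit, still called $U$, is lower semicontinuous. Put
$$g_k(z):=\min_{y\in\C^n}\big(U(y)+k|z-y|^2\big).$$
The function $g_k-k|z|^2$ is a real-valued infimum of affine functions, so it is concave and continuous. Let $W_k$ be the largest psh function on $\C^n$ with $W_k\le g_k$. It exists because the upper semicontinuous regularisation of the supremum of all psh minorants of $g_k$ is again one of them. Clearly $-C\le W_k\le W_{k+1}\le U$. Since $L_jr\le kr^2+L_j^2/(4k)$ for all $r$, the function $U_j-L_j^2/(4k)$ is a psh minorant of $g_k$. Letting $k\to\infty$ and then $j\to\infty$, we see that $W_k$ increases to $U$.

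\vspace{1ex}

\noindent{\it Regularity.} For $h\in\C^n$, the psh function
$$\tfrac12\big(W_k(z+h)+W_k(z-h)\big)-k|h|^2$$
lies below $g_k$, by concavity of $g_k-k|z|^2$. So it lies below $W_k$. Hence the real Hessian of $W_k$ is at most $2k\,{\rm Id}$ in the sense of distributions. Its trace is non-negative, so it is bounded, and $W_k$ is $C^{1,1}$. By Rademacher's theorem applied to its gradient, $W_k$ has a second-order Taylor expansion at almost every point.

\vspace{1ex}

\noindent{\it The least eigenvalue.} Let $k>2C$, let $x\in B_1$ be such a point, and suppose that $\ddb W_k(x)>\gamma$. Subtracting a small multiple of $|z-x|^2$ from the Taylor polynomial, we get a quadratic polynomial $q$ and a ball $\Omega$ about $x$ such that
$$\ddb q>\gamma,\qquad q(x)=W_k(x),\qquad q<W_k\ \mbox{ on }\overline\Omega\setminus\{x\}.$$
If $W_k(x)<g_k(x)$, then for small $t>0$ we have $q+t<g_k$ on $\overline\Omega$ and $q+t<W_k$ on $\partial\Omega$. Replacing $W_k$ by $\max(W_k,q+t)$ on $\Omega$ would give a larger psh minorant of $g_k$. Therefore
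$$q(x)=W_k(x)=g_k(x)=U(y)+k|x-y|^2$$
for some $y$, and $y\in B_2$ because $k|x-y|^2\le2C$. For small $h\ne0$,
$$q(x+h)<W_k(x+h)\le g_k(x+h)\le U(y+h)+k|x-y|^2 .$$
The last two displays say that $U-q(\,\cdot+x-y)$ has a strict local minimum at $y$, which the hypothesis forbids. \hfill$\Box$

\vspace{3ex}

\noindent{\it End of proof of Theorem \ref{The:main}.} Centre holomorphic coordinates at any point of $X$. Let $a_0$ and $\gamma$ be the forms with constant coefficients that agree at this point with $a+\frac12\varepsilon\omega$ and $b+\frac32\varepsilon\omega$. After a dilation of the coordinates, the chart contains $B_4$ and
$$a\le a_0\le a+\varepsilon\omega,\qquad b+\varepsilon\omega\le\gamma\le b+2\varepsilon\omega\qquad\mbox{on }B_4 .$$
Write $a_0=\ddb\rho$ with $\rho$ quadratic. With $v_j\uparrow u$ as in Section \ref{section:Perron}, the functions $U_j:=\rho+v_j$ increase to $U:=\rho+u$ and satisfy
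\begin{equation}\label{eqn:sandwich}
0<a_{v_j}\le\ddb U_j\le a_{v_j}+\varepsilon\omega .
\end{equation}
At a point where $\ddb q>\gamma$, we have $a_{q-\rho}>a-a_0+\gamma\ge b$. By Lemma \ref{Lem:bump}, the function $U-q=u-(q-\rho)$ has no strict local minimum there. So Lemma \ref{Lem:local} applies. Together with (\ref{eqn:sandwich}) and $\gamma\le b+2\varepsilon\omega$, it gives
$$\limsup_{j\to\infty}\int_X\chi\,\Big(a_{v_j}^n-n\,(a_{v_j}+\varepsilon\omega)^{n-1}\wedge(b+2\varepsilon\omega)\Big)\le0$$
for every $\chi\ge0$ in $C_c^\infty(B_1)$. Finitely many such balls $B_1$ cover $X$. Summing over a subordinate partition of unity and using (\ref{eqn:mass}), we get $c\le0$, a contradiction. Thus $\F$ is unbounded above, and Lemma \ref{Lem:unbounded} provides the K\"ahler current. \hfill$\Box$

\vspace{3ex}

\noindent{\bf References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.8ex}

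[BDPP13] S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell --- {\it The Pseudo-effective Cone of a Compact K\"ahler Manifold and Varieties of Negative Kodaira Dimension} --- J. Alg. Geom. {\bf 22} (2013), 201--248.

[Ber09] R. Berman --- {\it Bergman Kernels for Weighted Polynomials and Weighted Equilibrium Measures of $\C^n$} --- Indiana Univ. Math. J. {\bf 58} (2009), 1921--1946.

[BT76] E. Bedford, B. A. Taylor --- {\it The Dirichlet Problem for a Complex Monge-Amp\`ere Equation} --- Invent. Math. {\bf 37} (1976), 1--44.

[BT82] E. Bedford, B. A. Taylor --- {\it A New Capacity for Plurisubharmonic Functions} --- Acta Math. {\bf 149} (1982), 1--40.

[Ceg04] U. Cegrell --- {\it The General Definition of the Complex Monge-Amp\`ere Operator} --- Ann. Inst. Fourier {\bf 54} (2004), 159--179.

[Chi13] I. Chiose --- {\it The K\"ahler Rank of Compact Complex Manifolds} --- arXiv:1308.2043.

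[CIL92] M. G. Crandall, H. Ishii, P.-L. Lions --- {\it User's Guide to Viscosity Solutions of Second Order Partial Differential Equations} --- Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

[Dem12] J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, 2012.

[DP04] J.-P. Demailly, M. P\u{a}un --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004), 1247--1274.

[GL21] V. Guedj, C. H. Lu --- {\it Quasi-plurisubharmonic Envelopes 2: Bounds on Monge-Amp\`ere Volumes} --- arXiv:2106.04272.

[GLZ17] V. Guedj, C. H. Lu, A. Zeriahi --- {\it Plurisubharmonic Envelopes and Supersolutions} --- arXiv:1703.05254.

[H\"or83] L. H\"ormander --- {\it The Analysis of Linear Partial Differential Operators I} --- Springer, 1983.

[Lam99] A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999), 263--285.

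[LL86] J.-M. Lasry, P.-L. Lions --- {\it A Remark on Regularization in Hilbert Spaces} --- Israel J. Math. {\bf 55} (1986), 257--266.

[LMMQ26] B. Liu, X. Ma, G. Marinescu, X. Qin --- {\it Strong Transcendental Holomorphic Morse Inequality on Compact K\"ahler Manifolds} --- arXiv:2612.11167.

[Pop14] D. Popovici --- {\it Sufficient Bigness Criterion for Differences of Two Nef Classes} --- arXiv:1405.2518; Math. Ann. {\bf 364} (2016), 649--655.

[PSY26] C. Pan, L. Sheng, H. You --- {\it Weight-Degree Positivity for Strict Locally Conformally K\"ahler Manifolds} --- arXiv:2612.01497.

[Tos15] V. Tosatti --- {\it The Calabi-Yau Theorem and K\"ahler Currents} --- arXiv:1505.02124.

[Tos26] V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv:2608.30153.

[TW10] V. Tosatti, B. Weinkove --- {\it The Complex Monge-Amp\`ere Equation on Compact Hermitian Manifolds} --- J. Amer. Math. Soc. {\bf 23} (2010), 1187--1195.

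[WN19] D. Witt Nystr\"om --- {\it Duality between the Pseudoeffective and the Movable Cone on a Projective Manifold}, with an appendix by S. Boucksom --- J. Amer. Math. Soc. {\bf 32} (2019), 675--689.

[Xia15] J. Xiao --- {\it Weak Transcendental Holomorphic Morse Inequalities on Compact K\"ahler Manifolds} --- Ann. Inst. Fourier {\bf 65} (2015), 1367--1379.

[Yau78] S.-T. Yau --- {\it On the Ricci Curvature of a Compact K\"ahler Manifold and the Complex Monge-Amp\`ere Equation, I} --- Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

}

\end{document}
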